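# A Point-to-Point Proof of Strong Secrecy for the Two-Way Wiretap Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—We give a short proof of the theorem of Pierrot and Bloch on the strongly secure rates that cooperative jamming achieves over the two-way wiretap channel. Earlier proofs combine a resolvability theorem for the multiple-access channel with a separate channel coding theorem. We show that no multi-user coding result is needed. The chain rule splits the leakage into two point-to-point terms, and one application of Jensen's inequality controls both these terms and the probability of error. The proof covers the whole region, including its boundary, for arbitrary alphabets and for the Gaussian channel with power constraints.

## I. INTRODUCTION

Noise can hide a message from an eavesdropper even when the legitimate users share no key, as Wyner [1] and Csiszár and Körner [2] showed. In a two-way channel, each user's transmission also interferes with the eavesdropper's view of the other. Tekin and Yener [3] used this effect, known as *cooperative jamming*, to obtain an achievable region under weak secrecy. Pierrot and Bloch [4, Proposition 1 and Corollary 1] proved that the region remains achievable under strong secrecy, which asks the total leakage to vanish.

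The proof in [4] analyzes the eavesdropper's observation with Steinberg's resolvability theory for the multiple-access channel [5], and the decoders with typical sets. Yassaee and Aref [6] developed a related approach independently. The simplest proof we know is that of Hayashi and Chen [7], whose method also underlies recent work on adaptive codes [8]. It uses a multiple-access resolvability bound for the leakage and a Gallager-type bound for the error, and then passes from two kinds of Rényi information to their Shannon limits.

In this paper, we replace these tools by two elementary steps.

- *Splitting the leakage.* The leakage is at most the mutual information between the two active sub-codebooks and the eavesdropper's observation. The chain rule bounds this quantity by two terms, each involving one codebook and one memoryless channel.
- *One estimate for reliability and secrecy.* For one random codebook, the uncertainty about the transmitted index and the information revealed about the codebook are both expected logarithms of the same sum. One bound on that sum makes the first vanish below the mutual information and the second vanish above it.

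These steps reach the corner points of the region, and time sharing supplies the rest.

Several ingredients come from earlier work. Corner points and time sharing were used for multiple-access resolvability by Frey, Bjelaković and Stańczak [10], building on Wiese and Boche [9]; there, a corner is treated by a dedicated two-user concentration argument in variational distance. Covering the users one after the other also appears in the quantum setting [11]. The Jensen step, and the reading of a mean divergence as the mutual information between codebook and output, are due to Hayashi [12] and to Hou and Kramer [13]. Yassaee, Aref and Gohari [14] analyze decoding by applying Jensen's inequality to the posterior. Our contribution is the reduction of the two-way theorem to this single point-to-point estimate, which we prove in full.

The paper is organized as follows. Section II defines the channel and the codes. Section III states and proves the theorem. Section IV adds the power constraints of the Gaussian channel, and Section V concludes. The point-to-point estimate is proved in the Appendix.

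## II. PROBLEM STATEMENT

*Notation:* We write $\mathbb I$ for mutual information and $\mathbb H$ for entropy, and we measure these and all rates in nats. Alphabets are standard Borel spaces, which includes the discrete and Gaussian cases of [4]. We set $[x]^+=\max(x,0)$. Inequalities, positive parts and addition of a scalar act on pairs coordinatewise.

Besides the chain rule and data processing, we use one standard property of mutual information [15], and only for infinite alphabets:

$$\mathbb I(U;V)=\sup_q\,\mathbb I(q(U);V),\tag{1}$$

where $q$ ranges over measurable maps that take finitely many values.

*Definition 1:* A *memoryless two-way wiretap channel* is a transition probability $p_{Y_1Y_2Z|X_1X_2}$, applied independently at each time. Alice (user 1) sends $X_1$ and receives $Y_1$, Bob (user 2) sends $X_2$ and receives $Y_2$, and Eve receives $Z$.

*Definition 2:* A *code* $\mathcal C_n$ of length $n$ specifies, for each user $k\in\{1,2\}$:

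1. a finite message set $\mathcal M_k$;
2. an encoder that produces $X_k^n$ from the message $M_k$ and private randomness;
3. a decoder that estimates the other user's message from $(X_k^n,Y_k^n)$.

The messages are independent and uniform. The probability of error and the leakage of the code are

$$P_e(\mathcal C_n)\triangleq\mathbb P\big((\hat M_1,\hat M_2)\ne(M_1,M_2)\big),\qquad L(\mathcal C_n)\triangleq\mathbb I(M_1M_2;Z^n).$$

*Definition 3:* A nonnegative pair $(R_1,R_2)$ is *achievable* if some sequence of codes satisfies $\liminf\frac1n\ln|\mathcal M_k|\ge R_k$ for $k=1,2$, $P_e(\mathcal C_n)\to0$, and $L(\mathcal C_n)\to0$. We denote the closure of the set of achievable pairs by $\bar{\mathcal R}$.

The codes of [4] may also use feedback, so $\bar{\mathcal R}$ is contained in the strong secrecy capacity region $\bar{\mathcal R}^{2\mathrm W}$ defined there. (Prescribing the sizes of the message sets exactly, as [4] does, changes nothing: restricting a code to uniformly random subsets of its message sets increases neither the mean error nor the mean leakage.)

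The set of achievable pairs is convex by *time sharing*. Run one code for $\lfloor\lambda n\rfloor$ channel uses and another for the remaining ones, with independent messages and randomness. The leakages add, and the error probabilities at most add.

## III. COOPERATIVE JAMMING WITH POINT-TO-POINT CODES

### A. Successive Jamming

We give the two users different tasks. Alice uses an ordinary wiretap code and regards Bob's signal as part of Eve's noise. Bob uses an ordinary wiretap code against a stronger eavesdropper, who is also given Alice's codeword.

The apparent obstacle is that Bob's signal comes from a codebook known to Eve, so it is not memoryless noise. We avoid it by bounding what Eve's observation reveals about the random codebooks themselves. In the term that concerns Alice's codebook, Bob's codebook is averaged out, and his signal is exactly i.i.d.

### B. Achievable Region

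Let $\mathcal P$ be the set of distributions of the form

$$p_{C_1}\,p_{X_1|C_1}\,p_{C_2}\,p_{X_2|C_2}\,p_{Y_1Y_2Z|X_1X_2}.$$

*Proposition 1 (Pierrot and Bloch [4]):* Let $p\in\mathcal P$, and let $R_1,R_2,R_1',R_2'\ge0$ satisfy

$$\begin{gathered}R_1+R_1'\le\mathbb I(Y_2;C_1|X_2),\qquad R_2+R_2'\le\mathbb I(Y_1;C_2|X_1),\\ R_1'\ge\mathbb I(C_1;Z),\qquad R_2'\ge\mathbb I(C_2;Z),\qquad R_1'+R_2'\ge\mathbb I(C_1C_2;Z).\end{gathered}\tag{2}$$

Then $(R_1,R_2)\in\bar{\mathcal R}\subset\bar{\mathcal R}^{2\mathrm W}$.

The only coding result we need is the following.

*Lemma 1 (One random codebook):* Let $(U,V)$ be a pair of random variables, with $U$ taking finitely many values. Let $A=(U^n(1),\dots,U^n(N))$ be a list of independent words drawn from $p_U^n$, and let $J$ be uniform on $\{1,\dots,N\}$ and independent of $A$. Let $V^n$ be the output of the memoryless channel $p_{V|U}$ with input $U^n(J)$. Suppose that $\frac1n\ln N\to R$.

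- (a) If $R<\mathbb I(U;V)$, then $\mathbb H(J|AV^n)\to0$.
- (b) If $R>\mathbb I(U;V)$, then $\mathbb I(A;V^n)\to0$.

*Proof:* see the Appendix. ∎

*Proof of Proposition 1:*

Since $(C_1,X_1)$ and $(C_2,X_2)$ are independent, the two upper bounds in (2) equal

$$a_1\triangleq\mathbb I(C_1;X_2Y_2),\qquad a_2\triangleq\mathbb I(C_2;X_1Y_1).$$

We first show that a nonnegative pair $(r_1,r_2)$ is achievable whenever there are auxiliary rates $r_1',r_2'$ such that

$$r_1'>\mathbb I(C_1;Z),\qquad r_2'>\mathbb I(C_2;C_1Z),\tag{3}$$

$$\text{for each }k,\quad r_k=0\quad\text{or}\quad r_k+r_k'<a_k.\tag{4}$$

We may assume that $C_1$ and $C_2$ take finitely many values. Indeed, replacing each $C_k$ by a quantization $q_k(C_k)$ gives another distribution in $\mathcal P$ with the same law of $(X_1,X_2,Y_1,Y_2,Z)$. Data processing preserves (3), and by (1) suitable quantizations preserve (4).

*Code creation:*

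- **Code generation:** The codebook $B_k$ of user $k$ is an array of words with $\lceil e^{nr_k}\rceil$ rows and $\lceil e^{nr_k'}\rceil$ columns. Its letters are drawn independently from $p_{C_k}$, and the two arrays are independent.
- **Encoding:** The message $M_k$ selects a row, which we call $A_k$. A private uniform index $M_k'$ selects a word $C_k^n$ in that row. User $k$ obtains $X_k^n$ by passing this word through the memoryless channel $p_{X_k|C_k}$.
- **Decoding:** Bob finds a most probable value of $(M_1,M_1')$ given $(B_1,X_2^n,Y_2^n)$ and outputs its first coordinate. Alice proceeds symmetrically.

Below, all probabilities and information quantities include the randomness of the codebooks, and $\mathcal C_n$ is the resulting random code. Each word $C_k^n$ is then i.i.d. and independent of the other user's codebook and indices. Consequently:

- given $(B_1,M_1,M_1')$, the tuple $(X_2^n,Y_2^n,Z^n)$ is the output of the memoryless channel $p_{X_2Y_2Z|C_1}$ with input $C_1^n$;
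- given $(B_2,M_2,M_2')$, the tuple $(C_1^n,X_1^n,Y_1^n,Z^n)$ is the output of the memoryless channel $p_{C_1X_1Y_1Z|C_2}$ with input $C_2^n$.

Lemma 1 therefore applies to a whole array $B_k$, and also to the selected row $A_k$, which is itself a list of independent i.i.d. words.

*Probability of error analysis:* If $r_1=0$, Alice has a single message and Bob cannot err. Suppose that $r_1>0$. Every probability vector $\pi$ satisfies

$$1-\max_j\pi_j\le-\ln\max_j\pi_j\le\mathbb H(\pi).$$

Applying this to Bob's posterior and averaging gives

$$\mathbb P(\hat M_1\ne M_1)\le\mathbb H(M_1M_1'|B_1X_2^nY_2^n).$$

The right-hand side vanishes by (4) and Lemma 1(a) with $U=C_1$ and $V=(X_2,Y_2)$. The same argument applies to Alice's decoder, so $\mathbb E\,P_e(\mathcal C_n)\to0$.

*Leakage analysis:* We have

$$\begin{aligned}\mathbb E\,L(\mathcal C_n)&=\mathbb I(M_1M_2;Z^n|B_1B_2)\\&\le\mathbb I(M_1M_2B_1B_2;Z^n)\\&\overset{(\mathrm i)}=\mathbb I(A_1A_2;Z^n)\\&=\mathbb I(A_1;Z^n)+\mathbb I(A_2;Z^n|A_1)\\&\overset{(\mathrm{ii})}\le\mathbb I(A_1;Z^n)+\mathbb I(A_2;C_1^nZ^n).\end{aligned}\tag{5}$$

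Equality (i) holds because $Z^n$ depends on the messages and codebooks only through the selected rows. For (ii), note that $\mathbb I(A_2;Z^n|A_1)\le\mathbb I(A_2;A_1C_1^nZ^n)$. The row $A_1$ can be dropped from the right-hand side because it is independent of $(A_2,Z^n)$ given $C_1^n$.

By (3), both terms in the last line of (5) vanish. For the first, use Lemma 1(b) with $U=C_1$ and $V=Z$. For the second, use it with $U=C_2$ and $V=(C_1,Z)$.

*Code selection:* For each $n$, choose codebooks for which $P_e+L$ is at most its mean. The resulting codes show that (3) and (4) imply achievability.

*Conclusion:* Let $R_1,R_2,R_1',R_2'$ satisfy (2). Write $b_k=\mathbb I(C_k;Z)$ and $b=\mathbb I(C_1C_2;Z)$, which are finite by (2). The chain rule and the independence of $C_1$ and $C_2$ give

$$\mathbb I(C_2;C_1Z)=b-b_1\ge b_2,\qquad\mathbb I(C_1;C_2Z)=b-b_2\ge b_1.$$

Define the corners $u=(b_1,b-b_1)$ and $v=(b-b_2,b_2)$, and put

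$$t=\min(R_1',b-b_2),\qquad w=(t,b-t).$$

Since $b_1\le t\le b-b_2$, we have $w=\lambda u+(1-\lambda)v$ for some $\lambda\in[0,1]$. Moreover $w\le(R_1',R_2')$, because $b-t=\max(b-R_1',b_2)\le R_2'$.

Let $\sigma=(R_1+R_1',R_2+R_2')\le(a_1,a_2)$ and $\epsilon>0$. The pair $[\sigma-u-2\epsilon]^+$ satisfies (3) and (4) with auxiliary rates $u+\epsilon$, so it is achievable. Exchanging the roles of the users shows that $[\sigma-v-2\epsilon]^+$ is achievable too. Time sharing then achieves the nonnegative pair

$$\lambda[\sigma-u-2\epsilon]^++(1-\lambda)[\sigma-v-2\epsilon]^+\ \ge\ \sigma-w-2\epsilon\ \ge\ (R_1,R_2)-2\epsilon.$$

Letting $\epsilon\to0$ completes the proof. ∎

*Remark:* A user whose rate at a corner is zero only jams, and the other user has nothing to decode. This is why the proof also covers distributions for which the inequalities in (2) cannot all be made strict.

The region also has a form without auxiliary rates.

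*Corollary 1:* Let $p\in\mathcal P$ be such that the mutual informations in (2) are finite. Then $\bar{\mathcal R}$ contains every nonnegative pair such that

$$\begin{aligned}R_1&\le\mathbb I(Y_2;C_1|X_2)-\mathbb I(C_1;Z),\\R_2&\le\mathbb I(Y_1;C_2|X_1)-\mathbb I(C_2;Z),\\R_1+R_2&\le\mathbb I(Y_2;C_1|X_2)+\mathbb I(Y_1;C_2|X_1)-\mathbb I(C_1C_2;Z).\end{aligned}\tag{6}$$

*Proof of Corollary 1:* The choice $R_k'=a_k-R_k$ satisfies (2). ∎

## IV. GAUSSIAN TWO-WAY WIRETAP CHANNEL

The Gaussian model of [4] is

$$Y_1=\sqrt{g_1}X_1+X_2+N_{21},\quad Y_2=X_1+\sqrt{g_2}X_2+N_{12},\quad Z=\sqrt{h_1}X_1+\sqrt{h_2}X_2+N_e,$$

with standard Gaussian noises. Codes must satisfy $\frac1n\mathbb E\|X_k^n\|^2\le\rho_k$, where $\rho_k>0$.

*Proposition 2:* Under these power constraints, Proposition 1 and Corollary 1 hold for every $p\in\mathcal P$ with $\mathbb E X_k^2\le\rho_k$ for $k=1,2$.

*Proof:* Quantizing $C_k$ does not change the law of $X_k$. Let $\Gamma_k=\frac1n\mathbb E(\|X_k^n\|^2\,|\,B_k)$ be the power of user $k$ in the random code. Averaged over the codebook, $X_k^n$ is i.i.d., so the law of large numbers in $L^1$ gives

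$$\mathbb E\big|\Gamma_k-\mathbb EX_k^2\big|\le\mathbb E\big|\tfrac1n\|X_k^n\|^2-\mathbb EX_k^2\big|\to0.$$

Add the two deviations $|\Gamma_k-\mathbb EX_k^2|$ to $P_e+L$ in the code selection step. The selected codes then have power at most $\rho_k+o(1)$.

Now fix $\eta\in(0,1)$, run such a code during the first $\lfloor(1-\eta)n\rfloor$ of $n$ channel uses, and send zeros afterwards. The power constraints hold for large $n$. Eve's additional observations are independent noise, so the leakage is unchanged, and the rates are multiplied by $1-\eta$. Time sharing preserves the constraints, and $\eta$ is arbitrary. ∎

Taking $C_k$ Gaussian, and $X_k$ equal to $C_k$ plus independent Gaussian jamming noise, gives the cooperative jamming region of [4, Section V].

## V. CONCLUSION AND PERSPECTIVES

The strongly secure cooperative jamming region follows from the chain rule, one point-to-point estimate, and time sharing. The leakage bound (5) extends unchanged to $K$ independent transmitters, where its last line becomes $\sum_{k=1}^K\mathbb I(A_k;C_1^n\cdots C_{k-1}^nZ^n)$ and Lemma 1 again handles each term.

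Our subject has been the achievable region itself. We have not sought the error and leakage exponents of [7], which also apply to a single pair of i.i.d. codebooks at auxiliary rates between the corners. Nor have we revisited the key exchange and key generation schemes that [4] builds on top of cooperative jamming. It would be interesting to know whether their analysis can be shortened in the same way.

## APPENDIX
## PROOF OF LEMMA 1

Discard the values of $U$ that have probability zero, and let

$$\ell(u,v)\triangleq\frac{\mathbb P(U=u|V=v)}{p_U(u)}.$$

Then $\ell(u,\cdot)$ is the density of $p_{V|U=u}$ with respect to $p_V$, and $\sum_up_U(u)\ell(u,v)=1$ for every $v$. The variable $T\triangleq\ln\ell(U,V)$ satisfies $\mathbb Ee^{T}\le1/\min_up_U(u)$ and $\mathbb Ee^{-T}\le1$. In particular it is integrable, and its mean is $\mathbb I(U;V)$. Define

$$\Lambda_j\triangleq\prod_{i=1}^n\ell(U_i(j),V_i),\qquad\Lambda\triangleq\sum_{j=1}^N\Lambda_j.$$

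The pairs $(U_i(J),V_i)$ are i.i.d. with law $p_{UV}$, so $\ln\Lambda_J$ is a sum of $n$ independent copies of $T$.

*Two expressions with the same sum:* Given $(A,V^n)$, the probability that $J=j$ is $\Lambda_j/\Lambda$. Given $A$, the output $V^n$ has density $\Lambda/N$ with respect to its unconditional law $p_V^n$. Hence

$$\mathbb H(J|AV^n)=\mathbb E\ln\frac{\Lambda}{\Lambda_J},\qquad\mathbb I(A;V^n)=\mathbb E\ln\frac{\Lambda}{N}.$$

*An upper bound for the sum:* Condition on $(J,U^n(J),V^n)$. The other words still have law $p_U^n$, so each $\Lambda_j$ with $j\ne J$ has conditional mean one. The conditional mean of $\Lambda$ is thus at most $\Lambda_J+N$, and Jensen's inequality yields

$$\mathbb H(J|AV^n)\le\mathbb E\ln\Big(1+\frac N{\Lambda_J}\Big),\qquad\mathbb I(A;V^n)\le\mathbb E\ln\Big(1+\frac{\Lambda_J}N\Big).\tag{7}$$

*Conclusion:* Fix $r$ strictly between $R$ and $\mathbb I(U;V)$. Put $W=r-T$ in case (a) and $W=T-r$ in case (b), so that $\mathbb EW<0$ and $\mathbb Ee^W<\infty$ in both cases. For large $n$, the relevant bound in (7) is at most $\mathbb E\ln(1+e^{W_1+\dots+W_n})$, where the $W_i$ are independent copies of $W$.

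As $s$ decreases from $1$ to $0$, the integrable variable $(e^{sW}-1)/s$ decreases to $W$. By monotone convergence, some $s\in(0,1]$ therefore has $\mathbb Ee^{sW}<1$. Since $s\ln(1+x)\le\ln(1+x^s)\le x^s$ for $x\ge0$,

$$\mathbb E\ln\big(1+e^{W_1+\dots+W_n}\big)\le\frac1s\big(\mathbb Ee^{sW}\big)^n\to0.$$

**QED**
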